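\documentclass{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmIntro}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\CC}{\mathbb C}
\newcommand{\In}{\mathrm{in}}
\newcommand{\Out}{\mathrm{out}}

\title{Consistency and the Calabi-Yau Property for Dimer Models on Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A dimer model on a surface with boundary has a dimer algebra and a completed dimer algebra. Berggren and Serhiyenko proved that both are bimodule internally 3-Calabi-Yau if the model is weakly consistent and nondegenerate. We remove nondegeneracy for the noncompleted algebra. For the completed algebra it cannot simply be removed, and we find its exact replacement: a weakly consistent model without digons has an internally 3-Calabi-Yau completed algebra if and only if its strands fill the surface. We also prove a converse. A nondegenerate dimer model on a closed surface of positive genus is consistent if and only if its algebra is 3-Calabi-Yau. This answers a question of Bocklandt in the nondegenerate case.
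\end{abstract}

\section{Introduction}

Dimer models on the torus are a basic source of 3-Calabi-Yau algebras. Mozgovoy and Reineke~\cite{MR}, Broomhead~\cite{Br} and Davison~\cite{D} derived the Calabi-Yau property from various \emph{consistency conditions}, and Davison's theorem covers noncompleted algebras on all closed surfaces of positive genus. Bocklandt~\cite{B1} proved that the usual consistency conditions agree on the torus. He asked whether the Calabi-Yau property in turn implies consistency for finite dimer models, and gave an infinite model for which it does not.

On the disk, dimer algebras appear in the categorification of cluster algebras~\cite{BKM}. Pressland~\cite{P2} showed that consistent disk models are \emph{bimodule internally 3-Calabi-Yau} in the sense of~\cite{P1}. Berggren and Serhiyenko~\cite{BS} treated all compact oriented surfaces. Away from the sphere, they showed that the dimer algebra $A_Q$ is cancellative exactly when the strand diagram has no bad configurations, and they called such models \emph{weakly consistent}. They then proved~\cite[Theorem 7.7]{BS} that $A_Q$ and its completion $\widehat A_Q$ are bimodule internally 3-Calabi-Yau if $Q$ is also \emph{nondegenerate}, that is, if each arrow lies in a perfect matching. On a general surface this is a real restriction, since a weakly consistent model may have no perfect matching.

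We sharpen that theorem and prove its converse on closed surfaces. The internal Calabi-Yau property always refers to the boundary idempotent. The noncompleted algebra is handled by a short limit argument.

\begin{thmIntro}[Theorem~\ref{thm:noncomplete}]\label{A}
The dimer algebra of every finite weakly consistent dimer model is bimodule internally 3-Calabi-Yau.
\end{thmIntro}

The same statement for $\widehat A_Q$ is false, already for a model with four vertices on the annulus (Example~\ref{ex:annulus}). The correct hypothesis is topological. The strands \emph{fill} the surface if, when pulled tight, they cut it into simply connected pieces.

\begin{thmIntro}[Theorem~\ref{thm:complete}]\label{B}
For a finite weakly consistent dimer model $Q$ without digons, the following are equivalent:
\begin{enumerate}
\item $\widehat A_Q$ is bimodule internally 3-Calabi-Yau.
\item The map $A_Q\to\widehat A_Q$ is injective.
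\item The strands of $Q$ fill the surface.
\end{enumerate}
\end{thmIntro}

These conditions hold for nondegenerate models, and also for some models with no perfect matching (Example~\ref{ex:tree}). Our last theorem does not assume consistency.

\begin{thmIntro}[Theorem~\ref{thm:converse}]\label{C}
For a finite nondegenerate dimer model $Q$ on a closed surface of positive genus, the following are equivalent:
\begin{enumerate}
\item $Q$ is weakly consistent.
\item $A_Q$ is bimodule 3-Calabi-Yau.
\item $\widehat A_Q$ is bimodule 3-Calabi-Yau.
\end{enumerate}
\end{thmIntro}

To our knowledge this is new even on the torus. It answers Bocklandt's question for nondegenerate models; we do not settle it for degenerate ones. The analogous statement with boundary is false (Example~\ref{ex:disk}).

The article is arranged as follows. In Section~\ref{sec:complexes}, we fix notation and prove Theorem~\ref{A}. In Section~\ref{sec:sheets}, we view certain modules as surfaces lying over the dimer model, and show that a homological condition forces their boundaries to follow strands. We apply this in Section~\ref{sec:complete} to prove Theorem~\ref{B}, and in Section~\ref{sec:converse} to prove Theorem~\ref{C}.

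\section{Dimer Algebras and Their Complexes}\label{sec:complexes}

In this section we recall what we need from~\cite{BS} and treat the noncompleted algebra.

\subsection{Dimer Models}

A \emph{dimer model} $Q$ is a quiver which cuts a connected oriented surface $S(Q)$ into faces, each bounded by an oriented cycle of length at least two. An \emph{internal} arrow lies in one clockwise and one counter-clockwise face, and a \emph{boundary} arrow lies in one face. A \emph{digon} is a face of length two. The arrows at a vertex, with loops counted twice, are alternately incoming and outgoing. They are ordered cyclically at an internal vertex. At a boundary vertex they are ordered linearly, with the boundary arrows at the ends. Consecutive arrows in this order are \emph{neighbors}. Except for the universal cover $\widetilde Q$, all models are finite.

Paths are composed from right to left. A \emph{face-path} travels once around a face, and removing an arrow $a$ from a face leaves a \emph{return path} of $a$, from $h(a)$ to $t(a)$. A \emph{morph} replaces one return path of an internal arrow by the other inside a path. The \emph{dimer algebra} $A=A_Q$ has as a basis the \emph{classes} of paths under morphs. We write $R_a$ for the class of the return paths of $a$. There is a central element $f$ such that $fe_v$ is the class of every face-path at $v$. The completion of $A$ at the arrow ideal is $\widehat A$. Once a lift of $v$ is chosen, we identify classes starting at $v$ with classes of $\widetilde Q$ starting at that lift.

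A \emph{zigzag path} is a maximal path whose consecutive pairs of arrows lie alternately in clockwise and counter-clockwise faces. Its \emph{strand} joins the midpoints of its arrows. A \emph{bad configuration} in $\widetilde Q$ is a closed strand, a self-crossing strand, or two strands passing through two crossings in the same order.

\begin{thm}[{\cite[Theorem 4.13]{BS}}]
If $S(Q)$ is not a sphere, then the following are equivalent:
\begin{enumerate}
\item $\widetilde Q$ has no bad configuration.
\item Composition of classes satisfies left and right cancellation.
\item The classes from any vertex of $\widetilde Q$ to any other are the distinct elements $rf^m$, $m\geq0$, for a single \emph{minimal} class $r$.
\end{enumerate}
\end{thm}

In this case $Q$ is \emph{weakly consistent}, and $m$ is the \emph{c-value} of $rf^m$. A \emph{perfect matching} is a set of arrows containing exactly one arrow of each face. We call $Q$ \emph{positively graded} if its arrows have positive real degrees for which all faces have the same degree $d$. A nondegenerate model is positively graded by the number of perfect matchings through each arrow. Weakly consistent models on the disk and torus are nondegenerate; see~\cite[\S6.2]{BS}.

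\subsection{Two-Sided and Local Complexes}

Let $T_0$, $T_1$, $T_2$, $T_3$ be spanned respectively by the idempotents $e_v$, the arrows, symbols $\rho_a$ for the internal arrows, and symbols $\omega_v$ for the internal vertices. With tensor products over $T_0$, let $\mathbf P$ be the bimodule complex
\[0\to A\otimes T_3\otimes A\to A\otimes T_2\otimes A\to A\otimes T_1\otimes A\to A\otimes A\]
with differential
\[\omega_v\mapsto\sum_{h(a)=v}a\otimes\rho_a\otimes1-\sum_{t(b)=v}1\otimes\rho_b\otimes b,\qquad
\rho_a\mapsto D(R_a^{cc})-D(R_a^{cl}),\qquad a\mapsto a\otimes1-1\otimes a.\]
Here $R_a^{cc},R_a^{cl}$ are the two return paths and $D(a_m\cdots a_1)=\sum_i a_m\cdots a_{i+1}\otimes a_i\otimes a_{i-1}\cdots a_1$. The complex $\widehat{\mathbf P}$ is defined likewise. For $\widehat A$, all tensor products are completed.

We use the Calabi-Yau property only through the following facts, for $A$ and for $\widehat A$.
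\begin{itemize}
\item[(CY1)] If the complex resolves the algebra, then the algebra is bimodule internally 3-Calabi-Yau \cite[Theorem 5.6]{P1}, \cite[Theorem 7.1]{BS}. Without boundary, this means bimodule 3-Calabi-Yau.
\item[(CY2)] A bimodule internally 3-Calabi-Yau algebra has global dimension at most $3$. Moreover, $\Ext^i(M,N)^*\cong\Ext^{3-i}(N,M)$ if $M$ is finite dimensional and zero at the boundary vertices. This holds on both sides~\cite[Remark 2.6, Corollary 2.9]{P1}.
\end{itemize}

Let $S_v$ be the simple left or right module at $v$. For a left module $N$, put $N_v=e_vN$. The \emph{local complex} $K_v(N)=S_v\otimes_A\mathbf P\otimes_AN$ is
\[N_v\longrightarrow\bigoplus_{\substack{t(b)=v\\ b\text{ internal}}}N_{h(b)}\longrightarrow\bigoplus_{h(a)=v}N_{t(a)}\longrightarrow N_v\]
in degrees $3,2,1,0$, with the first term omitted if $v$ is a boundary vertex. Up to sign, the outer maps are given by the arrows. Each face-path $aqb$ at $v$ contributes $\pm q:N_{h(b)}\to N_{t(a)}$ to the middle map, according to its orientation. The functor $K_v$ is exact.

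The last three terms of $K_v(A)$ begin the standard projective resolution of $S_v$, so $H_0K_v(A)=S_v$ and $H_1K_v(A)=0$. The same fact for left modules shows that, for internal $v$,
\begin{equation}\label{eq:ext}
H_3K_v(N)=\Hom(S_v,N),\qquad H_2K_v(N)=\Ext^1(S_v,N).
\end{equation}
We call $Q$ \emph{locally exact} if $H_2K_v(A)=H_3K_v(A)=0$ for all $v$, both for $Q$ and for its opposite model. This holds if $\mathbf P$ resolves $A$. For positively graded $Q$ the converse follows from the graded Nakayama lemma, as in~\cite[Proposition 7.5]{Br}.

Following Davison~\cite{D}, we grade these complexes by classes, giving $\rho_a$ the class $R_a$ and $\omega_v$ the class $fe_v$. The summand belonging to a class $y$ is the \emph{$y$-piece}.

\begin{thm}\label{thm:noncomplete}
If $Q$ is weakly consistent, then $\mathbf P$ resolves $A$. Hence $Q$ is locally exact and $A$ is bimodule internally 3-Calabi-Yau.
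\end{thm}
\begin{proof}
The cover $\widetilde Q$ is an increasing union of finite disk submodels, obtained from edge-connected sets of faces by adding all the faces that they enclose. These are weakly consistent~\cite[Corollary 5.1]{BS}, so their augmented complexes are exact by the disk case~\cite[Theorem 3.7]{P2}; see also~\cite[Proposition 7.5, Theorem 7.6]{BS}.

A vertex or arrow which is internal in one submodel stays internal in the larger ones. Every path and morph of $\widetilde Q$ occurs in some submodel, and every internal vertex or arrow of $\widetilde Q$ is eventually internal. So the augmented complex of $\widetilde Q$ is the direct limit of those of the submodels, and is exact. Finally, each piece of the augmented complex of $Q$ equals the piece for a lifted class of $\widetilde Q$.
\end{proof}

\section{Sheets and Wedges}\label{sec:sheets}

In this section $Q$ has no digons, but it need not be consistent. We describe the modules used in the proofs of Theorems~\ref{B} and~\ref{C}.

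\subsection{Sheets and Their Exits}

\begin{defn}
A \emph{sheet} is a left module $N$ with $fN=0$, together with a basis of each $N_v$. We require that each arrow sends basis vectors to basis vectors or to zero, and never sends two of them to the same basis vector.

The \emph{graph} of $N$ has the basis vectors as its vertices. It has a \emph{free} $a$-edge from $w$ to $w'$ if $w'=aw$, and a \emph{matched} $a$-edge from $w$ to $w'$ if $w=R_aw'$. The pair $(a,w)$ is an \emph{outgoing exit} if $w\in N_{t(a)}$ and no $a$-edge starts at $w$. It is an \emph{incoming exit} if $w\in N_{h(a)}$ and no $a$-edge ends at $w$.
\end{defn}

Since $fN=0$, at most one $a$-edge starts or ends at a given vertex. Thus a path of $Q$ has at most one lift to the graph with a given start or end.

We say that an incoming exit $(a,w)$ is \emph{followed} by an outgoing exit $(b,w)$ if $ba$ is part of a face. An outgoing exit $(b,qw)$ is \emph{followed} by an incoming exit $(a,w)$ if $bqa$ is a face-path. In both cases we pass to the next arrow of a face.

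\begin{lemma}\label{lem:flow}
Let $N$ be a sheet.
\begin{enumerate}
\item A chain of exits, each followed by the next, runs along a zigzag path.
\item An outgoing exit $(b,w)$ gives a $1$-cycle $w\in N_{t(b)}$ of $K_{h(b)}(N)$. If this cycle is a boundary, then $(b,w)$ is followed by an exit.
\item Let $(a,w)$ be an incoming exit, let $v=h(a)$, and suppose $H_2K_v(N)=0$. If $w$ is in the image of some arrow, or is killed by some arrow starting at $v$, then $(a,w)$ is followed by an exit.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Consider a step from $(b,qw)$ to $(a,w)$. The path $q$ is nonconstant since there are no digons. If the next step used the same face, the first arrow of $q$ would give an outgoing exit at $w$. If the previous step did, the last arrow of $q$ would give an incoming exit at $qw$. Both are impossible, since $qw\neq0$.

(2) If $w$ is a boundary, then $w=qw_1$ for a basis vector $w_1$ and a face-path $bqa$. We have $R_aw_1=bw=0$, and $w_1=aw_2$ would give $w=R_bw_2$. So $(a,w_1)$ is an exit.

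(3) Call an outgoing arrow $b$ at $v$ \emph{live} if $bw\neq0$, and an incoming arrow $a'$ live if $R_{a'}w\neq0$. The neighbors of a live incoming arrow are live. So a maximal run $L$ of live arrows which contains no boundary arrow gives a nonzero $2$-cycle, with entries $bw$ for the outgoing $b\in L$. At a boundary vertex there is no such cycle. At an internal vertex the cycle is $(bn)_b$ for some $n\in N_v$. Then $w$ has coefficient $1$ in $n$, so $L$ contains every live outgoing arrow.

Suppose that $(a,w)$ is not followed by an exit. For a neighbor $b$ of $a$ we have $R_bN\subseteq aN$, so $w\notin R_bN$, and therefore $b$ is live. The arrow $a$ is not live. By the previous paragraph, all other arrows at $v$ are live. Thus no outgoing arrow kills $w$. Also $w$ is not in the image of any arrow, since $w=a'w'$ implies $R_{a'}w=0$.
\end{proof}

\subsection{Wedges}

The \emph{wedge} of an arrow $\alpha$ is the module $W_\alpha=Ae_{t(\alpha)}/A\alpha$. It is killed by $f$, and its basis consists of the classes starting at $t(\alpha)$ which are not in $A\alpha$. The name comes from the wedges of Muller and Speyer~\cite{MS}, which are related to projective modules for consistent disk models in~\cite{CKP}.

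Each face containing $\alpha$ determines a zigzag path, which we trace backwards as $\alpha=\alpha_0,\alpha_1,\alpha_2,\dots$. Let $\alpha_{2i}q_i\alpha_{2i-1}$ be the face-path of the face used between $\alpha_{2i}$ and $\alpha_{2i-1}$. Put
\[w_0=w_1=e_{t(\alpha)},\qquad w_{2n}=w_{2n+1}=q_n\cdots q_1.\]
These are the paths which give Bocklandt's morphisms between the matrix factorizations $(a,R_a)$ of $f$ in~\cite{B2}.

\begin{prop}\label{prop:wedge}
Let $Q$ be locally exact, and either positively graded or weakly consistent. Suppose that right multiplication by $\alpha$ is injective on $Ae_{h(\alpha)}$. Then $W=W_\alpha$ is a sheet, and $H_2K_v(W)=H_3K_v(W)=0$ for all $v$. The exits of $W$ are exactly the pairs $(\alpha_n,w_n)$ above, outgoing for even $n$ and incoming for odd $n$.
\end{prop}
\begin{proof}
Apply $K_v$ to $0\to Ae_{h(\alpha)}\to Ae_{t(\alpha)}\to W\to0$. The long exact sequence gives $H_2=H_3=0$. It also shows that the only homology in degree $1$ is spanned by the cycle of the exit $(\alpha,w_0)$. As there are no digons, this basis element does not occur in any boundary. So the cycle of every other outgoing exit is a boundary.

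For a basis vector $y\in W_v$, define a graph $L_y$. Its vertices are the pairs $(a,w)$ with $aw=y$. Each equation $R_bu=y$, with $b$ internal and $u$ a class, gives an edge joining the two vertices read off from the two return paths of $b$. This edge passes across $b$ from one neighbor to the other. Any two paths in $y$ are related by morphs, so $L_y$ is connected. This graph appears in~\cite{D}, and the next step is a form of Adian's cancellation argument~\cite{Ad}.

We show that $W$ is a sheet. This is clear if $Q$ is weakly consistent. In the graded case, take $y=aw=aw'\neq0$ of least degree with $w\neq w'$. By minimality, at most one edge leaves a vertex of $L_y$ in each direction around $v$. So a shortest walk from $(a,w)$ to $(a,w')$ never reverses direction. Hence $v$ is internal and $y\in R_bW$ for every $b$ starting at $v$. Then every arrow kills $y$, contradicting $H_3K_v(W)=0$.

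By Lemma~\ref{lem:flow}, every exit other than $(\alpha,w_0)$ is followed by an exit. In the graded case, the degree drops at every second step. So each chain ends at $(\alpha,w_0)$, and each exit is on our list. In the weakly consistent case, any given exit is also an exit for a sufficiently large disk submodel of $\widetilde Q$, to which the graded case applies.

Conversely, $(\alpha_0,w_0)$ and $(\alpha_1,w_1)$ are clearly exits. By induction and Lemma~\ref{lem:flow}(1), it suffices to show that every exit at an internal arrow follows some exit.

For an incoming exit $(a,w)$, the element $w$ in degree $2$ of $K_{t(a)}(W)$ is not a boundary, so it is not a cycle. Thus $qw\neq0$ for some face-path $bqa$. Then $(b,qw)$ is an exit, since $bqw=R_aw=0$ and $qw=qaw'$ would give $w=aw'$.

For an outgoing exit $(b,w)$, let $a_1,a_2$ be the neighbors of $b$ at $t(b)$, so that $R_{a_i}w=0$. If neither $(a_i,w)$ is an exit, then $L_w$ has vertices at $a_1$ and $a_2$. A walk between them cannot cross $b$, so $t(b)$ is internal and the walk crosses every other outgoing arrow. Again every arrow kills $w$, a contradiction.
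\end{proof}

The same result for the opposite model describes $W'_\alpha=e_{h(\alpha)}A/\alpha A$. Its exits lie along the zigzag paths traced forwards from $\alpha$. We orient the edges of its graph like the arrows of $Q$, so that free edges lead towards $e_{h(\alpha)}$, and $(\alpha,e_{h(\alpha)})$ is an incoming exit.

\section{The Completed Dimer Algebra}\label{sec:complete}

In this section $Q$ is weakly consistent and has no digons. Let $I\subseteq A$ be the ideal spanned by the \emph{infinite} classes, those containing infinitely many paths. The $n$th power of the arrow ideal is spanned by the classes containing a path of length at least $n$. Hence
\[\widehat A=\prod_{y\text{ finite}}\CC y,\qquad I=\ker(A\to\widehat A).\]

\subsection{Filling Strand Diagrams}

For vertices $v,w$ of $\widetilde Q$, let $\delta(v,w)$ be the least c-value of a closed path through both.

\begin{lemma}\label{lem:delta}
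The number of strands of $\widetilde Q$ separating $v$ from $w$ is $2\delta(v,w)$.
\end{lemma}
\begin{proof}
For a function $F$ on pairs of vertices and arrows $\alpha,a$ of $\widetilde Q$, put
\[\partial F(\alpha,a)=F(h(\alpha),h(a))-F(t(\alpha),h(a))-F(h(\alpha),t(a))+F(t(\alpha),t(a)).\]
Let $r$ be minimal from $h(\alpha)$ to $v$, and $r'$ minimal from $v$ to $t(\alpha)$. The c-values of $r\alpha$ and $\alpha r'$ are the dimensions of $W_\alpha$ and $W'_\alpha$ over $v$. Computing the c-value of $r\alpha r'$ in two ways gives
\[\delta(h(\alpha),v)-\delta(t(\alpha),v)=\dim(W_\alpha)_v-\dim(W'_\alpha)_v.\]
Along $a$, the dimension of a sheet changes by the number of incoming exits at $a$ minus the number of outgoing ones. So Proposition~\ref{prop:wedge} gives $\partial\delta(\alpha,a)=-\sum_z(-1)^{n(z)}$. Here $z$ runs over the strands through both arrows, and $n(z)$ is the number of steps between them along $z$.

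The number of separating strands is $\sigma(v,w)=\sum_z(\chi_z(v)-\chi_z(w))^2$, where $\chi_z$ is the indicator function of one side of $z$. Consecutive arrows of a zigzag path cross its strand in opposite directions, so $\partial\sigma(\alpha,a)=-2\sum_z(-1)^{n(z)}$. Thus $F=2\delta-\sigma$ has $\partial F=0$. This implies $F(v,w)+F(w,v)=F(v,v)+F(w,w)=0$, and $F$ is symmetric.
\end{proof}

\begin{defn}
If $S(Q)$ is not a disk, give it a flat or hyperbolic metric with geodesic boundary. Replace each strand by a homotopic geodesic, keeping any endpoints fixed. The strands \emph{fill} $S(Q)$ if these geodesics cut its interior into simply connected regions. On a disk, the strands always fill.
\end{defn}

\begin{prop}\label{prop:fill}
The strands fill $S(Q)$ if and only if $I=0$.
\end{prop}
\begin{proof}
Every class is a factor of some $f^me_v$. In $\widetilde Q$, the paths in $f^me_v$ visit exactly the vertices $w$ with $\delta(v,w)\leq m$, and each path visits a vertex at most $m+1$ times. So $I=0$ if and only if all $\delta$-balls are finite. This settles the disk.

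Otherwise, the lifted geodesics cut the universal cover into convex cells. Each lifted strand is homotopic to its geodesic by a uniformly bounded homotopy, and boundedly many strands pass near any point. By Lemma~\ref{lem:delta}, $2\delta(v,w)$ is therefore, up to a bounded error, the number of geodesics separating generic points near $v$ and $w$.

If some region is not simply connected, then a deck transformation $g\neq1$ preserves a cell. Then $\delta(v,g^nv)$ is bounded, and some ball is infinite. If all regions are simply connected, then the cells have trivial stabilizers. Only finitely many cells meet a compact fundamental domain, so the cells have uniformly bounded diameter. A long geodesic segment then passes through many cells, and all balls are finite.
\end{proof}

\subsection{The Calabi-Yau Property Forces Finite Classes}

\begin{lemma}\label{lem:acyclic}
If $\widehat A$ is bimodule internally 3-Calabi-Yau, then $K_v(I)$ is acyclic for all $v$, both for $Q$ and for its opposite model.
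\end{lemma}
\begin{proof}
The complex $K_v(\widehat A)$ is the product of the pieces of $K_v(A/I)$. For finite $y$, the $y$-piece of $K_v(I)$ is zero. For infinite $y$, Theorem~\ref{thm:noncomplete} gives $H_iK_v(I)_y\cong H_{i+1}K_v(A/I)_y$. An infinite class has infinitely many members with the same last arrow, so $H_0K_v(I)=0$ by cancellation. Thus the last three terms of $K_v(\widehat A)$ begin a projective resolution of $S_v$ over $\widehat A$, and likewise on the other side. It remains to show that $H_2$ and $H_3$ of $K_v(\widehat A)$ vanish. For internal $v$ this follows from (CY2) and~\eqref{eq:ext}, which now also holds over $\widehat A$.

For a boundary vertex $v$, the module $H_2K_v(\widehat A)$ is a third syzygy, so it is projective by (CY2). It equals $\operatorname{Tor}_2^A(S_v,\widehat A)$, so it is killed by $f$. A nonzero projective module has a summand $e_w\widehat A$, so it suffices to show that each class $fe_w$ is finite.

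A face-path cannot contain a return path from a face of the opposite orientation. Indeed, two consecutive arrows would then lie in both faces, giving an internal vertex of valence two and hence a bad configuration. So every morph of a face-path is a face-path, and $fe_w$ is finite.
\end{proof}

\begin{lemma}\label{lem:noexit}
If all $K_v(I)$ are acyclic, then the sheet $N=Ie_{t(\alpha)}/I\alpha$ has no exits, for every arrow $\alpha$.
\end{lemma}
\begin{proof}
By cancellation, $N$ is a sheet and all $K_v(N)$ are acyclic. By Lemma~\ref{lem:flow}, an exit would begin an infinite chain of exits $(a_n,u_n)$, $n\geq0$, each followed by the next. Put $\tau_n=R_{a_n}$ for an outgoing exit and $\tau_n=a_n$ for an incoming one, so that $u_n\notin\tau_nN$.

Suppose that $u_n\in A\alpha$ or $u_n\in\tau_nA$. Going back along the chain, we get $u_0=y\alpha$ or $u_0=\tau_0y$ respectively, where $y$ gains a nonconstant factor at every second step. In each case the class $y$ is independent of $n$ by cancellation. It is finite, since $u_0\notin I\alpha$ and $u_0\notin\tau_0N$. So this happens for only finitely many $n$.

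Hence $(a_n,u_n)$ is an exit of $W_\alpha$ for all large $n$. By Proposition~\ref{prop:wedge}, these $u_n$ lie in at most two sequences $w_0,w_1,\dots$ with $w_{i+1}\in Aw_i$. So $u_m\in Au_n$ for some $m\geq n+2$. But $u_n=qu_m$ with $q$ nonconstant. Cancellation now makes a nonconstant path equivalent to a constant one, which is impossible.
\end{proof}

\begin{thm}\label{thm:complete}
For a weakly consistent dimer model without digons, the following are equivalent:
\begin{enumerate}
\item $\widehat A$ is bimodule internally 3-Calabi-Yau.
\item $A\to\widehat A$ is injective.
\item The strands fill $S(Q)$.
\item $\widehat{\mathbf P}$ resolves $\widehat A$.
\end{enumerate}
\end{thm}
\begin{proof}
Proposition~\ref{prop:fill} gives (2)$\iff$(3), and (CY1) gives (4)$\implies$(1). If all classes are finite, then the augmented complex of $\widehat A$ is the product of the pieces of that of $A$. So Theorem~\ref{thm:noncomplete} gives (2)$\implies$(4), even if there are digons.

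Assume (1), and suppose that $I\neq0$. As $\widetilde Q$ is strongly connected, there is an infinite class from any vertex $v$ to any vertex $w$. Let $k_{wv}$ be the one of least c-value. For an arrow $\alpha$ we have $k_{w,h(\alpha)}\alpha=k_{w,t(\alpha)}f^m$, where $m$ is the dimension of $Ie_{t(\alpha)}/I\alpha$ over $w$. By Lemmas~\ref{lem:acyclic} and~\ref{lem:noexit}, $m$ is independent of $w$, so it depends only on the image of $\alpha$ in $Q$. These exponents add up to $1$ around each face. They therefore define a perfect matching $\mathcal M$ of $Q$, and
\begin{equation}\label{eq:k}
k_{w,h(y)}\,y=k_{w,t(y)}f^{\mathcal M(y)}
\end{equation}
for every path $y$, where $\mathcal M(y)$ counts the arrows of $y$ in $\mathcal M$.

Taking $y=k_{wv}$ shows that $\mathcal M(k_{wv})$ is the c-value of $k_{ww}$. This number is positive and depends only on the image of $w$ in $Q$. We obtain the first two of the following facts.
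\begin{itemize}
\item[(a)] No infinite class avoids $\mathcal M$.
\item[(b)] Any two vertices of $\widetilde Q$ are joined by a path $y$ with $\mathcal M(y)$ uniformly bounded.
\item[(c)] For each $v$, form the graph whose vertices are the outgoing arrows at $v$ outside $\mathcal M$, and in which each internal incoming arrow in $\mathcal M$ joins its two neighbors. This graph is a nonempty tree.
\end{itemize}
For (c), note that by~\eqref{eq:k} the reduced chain complex of this graph is the $k_{wv}$-piece of $K_v(I)$ for the opposite model.

Summing Euler characteristics in (c) gives
\[|Q_0|=|Q_1|-|\mathcal M|-|\{a\in\mathcal M:a\text{ internal}\}|=|Q_1|-|Q_2|,\]
where $Q_0,Q_1,Q_2$ are the sets of vertices, arrows and faces. So $S(Q)$ is a torus or an annulus. On the torus $Q$ is positively graded, which forces $I=0$. Thus $\widetilde Q$ is a strip with two ends.

A path of $\widetilde Q$ avoiding $\mathcal M$ never repeats a vertex, so an infinite one tends to an end. Give a vertex the color $+$ or $-$ if such a path from it tends to the corresponding end. By (c), every vertex has at least one color. By (b), there are paths avoiding $\mathcal M$ with arbitrarily large displacement in either direction. So $Q$ has cycles avoiding $\mathcal M$ which wind in either direction, and both colors occur. Colors pass backwards along paths avoiding $\mathcal M$, and for each arrow either it or its return path avoids $\mathcal M$. By connectedness, some vertex has both colors.

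If $v$ has both colors, then so does the head of some outgoing arrow outside $\mathcal M$. Otherwise (c) gives two such arrows with differently colored heads, which are the neighbors of some $a\in\mathcal M$. But both heads reach $t(a)$ along the return paths of $a$, so they share a color.

We obtain an infinite path avoiding $\mathcal M$ whose vertices $v_0,v_1,\dots$ all have both colors. Say it tends to the end $+$. From each $v_n$ there is a path avoiding $\mathcal M$ to the end $-$, and for large $n$ it meets a fixed finite set of vertices separating the ends. Hence infinitely many paths from $v_0$ to one vertex avoid $\mathcal M$. They are all minimal, so they lie in one class. This contradicts (a).
\end{proof}

\subsection{Examples}

\begin{example}\label{ex:annulus}
Take arrows $a_1,a_2:1\to2$, $b_1:2\to3$, $b_2:2\to4$, $c_1:3\to1$, $c_2:4\to1$, and boundary loops $x_1$ at $3$ and $x_2$ at $4$. The counter-clockwise faces are $c_1b_1a_1$ and $c_2b_2a_2$, and the clockwise faces are $c_1x_1b_1a_2$ and $c_2x_2b_2a_1$. This is the model of a triangulated annulus as in~\cite[\S13]{BKM}. One zigzag path is $x_1,c_1,a_1,b_2,c_2,a_1,b_1,x_1$, and the other is obtained by exchanging subscripts. Their lifts are simple, and two lifts which meet more than once meet twice in opposite orders. So the model is weakly consistent.

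The relations give $b_2a_2c_1=x_2b_2a_1c_1=x_2(b_2a_2c_1)x_1$, so this class is infinite. By Theorem~\ref{thm:complete}, $\widehat A$ is not bimodule internally 3-Calabi-Yau. Explicitly, in $\widehat A$ we have $fe_1\neq0$ but $fc_1=fc_2=0$, so $fe_1$ spans a simple right submodule at an internal vertex.
\end{example}

\begin{example}\label{ex:tree}
Suppose that $Q$ has no digons and no internal vertices. The dual graph of $\widetilde Q$ is then a tree whose internal nodes have degree at least three. The two strands through an edge separate at both of its ends, so $Q$ is weakly consistent. The axis of a deck transformation $g\neq1$ has branches on both sides, since the vertices of $\widetilde Q$ have finite valence. So two consecutive nodes have branches on opposite sides, and a strand crosses the axis there. The translates of this strand show that $\delta(v,g^nv)$ is unbounded. By the proof of Proposition~\ref{prop:fill} the strands fill, and $\widehat A$ is bimodule internally 3-Calabi-Yau.

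For instance, glue the six sides of two clockwise triangles to alternate sides of a counter-clockwise $12$-gon. This model has no perfect matching.
\end{example}

\begin{example}
Digons must be excluded in Theorem~\ref{thm:complete}. The annulus model with faces $\beta\alpha$ and $x\beta y\alpha$, where $x,y$ are boundary loops, is weakly consistent. The classes of $\alpha$ and $\beta$ are infinite. Yet $\widehat A=\CC[[x]]\times\CC[[y]]$ is bimodule internally 3-Calabi-Yau, since both vertices are on the boundary.
\end{example}

\section{The Calabi-Yau Property Implies Consistency}\label{sec:converse}

In this section we prove Theorem~\ref{C}. Call $Q$ \emph{admissible} if it lies on a closed surface of positive genus, is positively graded, and is locally exact. By~\eqref{eq:ext}, the last condition says that $\Hom(S_v,A)=\Ext^1(S_v,A)=0$ for all $v$, on both sides. We first show that an inconsistent admissible model leads to one with a vertex of valence two. We then use wedges to rule out such a vertex.

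\subsection{Local Moves}

If a digon is adjacent to two distinct faces, we may delete its arrows and merge those faces. This preserves $A$ and the modules $S_v$; compare~\cite[\S9]{BS}. So this move and its inverse preserve admissibility. In an admissible model, the two arrows of a digon never lie in the same second face. Indeed, by positivity that face would also be a digon, and the surface would be a sphere. Thus all digons can be removed.

Now let $k$ be a vertex without loops, with incoming arrows $a_1,a_2$, outgoing arrows $b_1,b_2$, and four triangular faces $c_{ij}b_ja_i$. The \emph{square move} produces a model $Q'$ as follows. It replaces $a_i,b_j$ by reversed arrows $a_i^*,b_j^*$ and adds arrows $x_{ji}:t(a_i)\to h(b_j)$. It replaces each triangle by the faces $c_{ij}x_{ji}$ and $x_{ji}a_i^*b_j^*$. The next lemma is an elementary counterpart of the mutation equivalences of Keller and Yang~\cite{KY}.

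\begin{lemma}\label{lem:square}
If $Q$ is admissible, then so is $Q'$.
\end{lemma}
\begin{proof}
Choose $\lambda$ with $\max\deg a_i<\lambda<d-\max\deg b_j$. Then $Q'$ is positively graded by $\deg x_{ji}=\deg b_ja_i$, $\deg a_i^*=\lambda-\deg a_i$ and $\deg b_j^*=d-\lambda-\deg b_j$.

Put $X=(x_{ji})$ and $C=((-1)^{i+j}c_{ij})$. Let $\Lambda$ be the algebra on the vertices other than $k$, generated by the $x_{ji}$ and the arrows of $Q$ not at $k$. Its relations are $XC=0$, $CX=0$, and the dimer relations of the arrows of $Q$ not at $k$, written with $x_{ji}$ in place of $b_ja_i$. Then $A$ and $A'=A_{Q'}$ arise from $\Lambda$ by adjoining the vertex $k$, together with
\begin{align*}
&\text{a row $a$ and a column $b$, subject to } ba=X,\ aC=0,\ Cb=0,&&\text{for }A,\\
&\text{a row $b'$ and a column $a'$, subject to } a'b'=C,\ b'X=0,\ Xa'=0,&&\text{for }A'.
\end{align*}
Here $a_i'=(-1)^ia_i^*$ and $b_j'=(-1)^jb_j^*$. With $\varepsilon=1-e_k$, we have $\varepsilon A\varepsilon=\Lambda=\varepsilon A'\varepsilon$.

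For a $\Lambda$-module $Y$, put $Y_\In=\bigoplus_iY_{t(a_i)}$ and $Y_\Out=\bigoplus_jY_{h(b_j)}$. The maps $X:Y_\In\to Y_\Out$ and $C:Y_\Out\to Y_\In$ form a $2$-periodic complex, with homology $H_\In(Y)$ and $H_\Out(Y)$. Up to signs, the local complexes at $k$ for $A$ and $A'$ are
\[N_k\xrightarrow{b}N_\Out\xrightarrow{C}N_\In\xrightarrow{a}N_k,\qquad
N_k\xrightarrow{a'}N_\In\xrightarrow{X}N_\Out\xrightarrow{b'}N_k.\]

We first treat the vertex $k$. Since $e_kA\varepsilon=\Lambda_\In/C\Lambda_\Out$, the vanishing of $H_2$ and $H_3$ for $K_k(A\varepsilon)$ is equivalent to $H_\In(\Lambda)=H_\Out(\Lambda)=0$. This condition is symmetric in $X$ and $C$, so it gives the same vanishing for $A'\varepsilon$.

Let $M=\varepsilon Ae_k$ and $M'=\varepsilon A'e_k$. We have $e_kAe_k=\CC e_k\oplus M_\In/CM_\Out$. So the vanishing for $K_k(Ae_k)$ says that $H_\In(M)=0$ and that $b$ is a basis of $H_\Out(M)$. Right multiplication by $a$ is injective on $M$ by local exactness, so there is an exact sequence
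\[0\to M\xrightarrow{\cdot a}\bigoplus_i\Lambda e_{t(a_i)}\xrightarrow{\cdot a'}M'\to0.\]
The connecting maps are isomorphisms $H_\Out(M')\cong H_\In(M)$ and $H_\In(M')\cong H_\Out(M)$, and the second sends $a'$ to $b$. This gives the vanishing for $K_k(A'e_k)$. The same arguments apply to right modules.

Now let $v\neq k$. Restriction gives isomorphisms $\Ext_A^i(S_v,A\varepsilon)\cong\Ext_\Lambda^i(S_v,\Lambda)$ for $i=0,1$. Indeed, $b$ is injective on $e_kA\varepsilon$. So in $A\varepsilon$, or in an extension of $S_v$ by $A\varepsilon$, a vector killed by $X$ is killed by $a$. This proves the case $i=0$ and injectivity for $i=1$. For surjectivity, take an extension $0\to\Lambda\to Y\to S_v\to0$. Then $XY_\In\subseteq\Lambda_\Out\cap\ker C=b(e_kA\varepsilon)$, so $a=b^{-1}X$ makes $Y\oplus e_kA\varepsilon$ an extension of $A$-modules.

The same isomorphisms hold for $A'$, so $\Ext^i_{A'}(S_v,A'\varepsilon)=0$ for $i=0,1$. Finally, the result at $k$ for right modules shows that $A'e_k$ is the kernel of a map $\bigoplus_jA'e_{h(b_j)}\to\bigoplus_iA'e_{t(a_i)}$. Hence $\Ext^i_{A'}(S_v,A'e_k)=0$ for $i=0,1$ as well. Right modules are symmetric.
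\end{proof}

We use the following form of Postnikov's criterion for reduced plabic graphs~\cite{Po}, which is~\cite[Theorem 7.8.6]{FWZ}. Consider a leafless bicolored graph in a disk, with every node connected to the boundary. The \emph{moves} are:
\begin{itemize}
\item[(M1)] switching the colors around a square face whose nodes are trivalent and alternate in color;
\item[(M2)] inserting or removing a bivalent node;
\item[(M3)] contracting an edge between nodes of the same color, or the reverse, without creating leaves.
\end{itemize}
Suppose that the graph is \emph{normal}: it is bipartite, its white nodes are trivalent, and only black nodes are adjacent to the boundary. If its strands have a bad configuration, then some sequence of moves produces an internal face with one or two sides.

\begin{prop}\label{prop:reduce}
If some admissible model is not weakly consistent, then there is an admissible model without digons which has a vertex of valence two.
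\end{prop}
\begin{proof}
Remove the digons, which does not affect cancellation. Choose a closed disk in the universal cover which contains a bad configuration and has boundary transverse to the dual graph. Surface groups are residually finite, so this disk embeds in a finite cover. The cover is admissible, since each piece of its local complexes is a piece of those of $Q$. Moves (M2) and (M3) make the dual graph in the disk normal and keep the bad configuration. Further moves then give a face with at most two sides.

At each stage, we obtain a dimer model on the closed surface by subdividing each edge between nodes of the same color and dualizing. Up to inserting and removing digons, (M2) and (M3) do not change this model, and (M1) is a square move. So all these models are admissible by Lemma~\ref{lem:square}.

A one-sided face gives a digon whose arrows lie in the same second face, which is impossible. A two-sided face with nodes of the same color contracts to a one-sided face. So we have a two-sided face with nodes of different colors, that is, a vertex of valence two. Its two arrows lie in the same two faces, so neither face is a digon. Removing the digons therefore keeps this vertex.
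\end{proof}

\subsection{Wedges at a Vertex of Valence Two}

In this subsection, suppose that $Q$ is admissible, has no digons, and has a vertex $u$ whose only incoming arrow is $\beta$ and whose only outgoing arrow is $\gamma$. Since $\Hom(S_u,A)=0$ on both sides, right multiplication by $\beta$ and left multiplication by $\gamma$ are injective. So Proposition~\ref{prop:wedge} applies to $W=W_\beta$ and $W'=W'_\gamma$. Let $\Delta$ and $\Delta'$ be their graphs, which are connected.

Give the universal cover its Euclidean or hyperbolic metric. Choose lifts of $\beta$ and $\gamma$ \emph{independently}. These give maps $\Delta\to\widetilde Q$ and $\Delta'\to\widetilde Q$. Let $Z$ be the union of the faces met by the two strands traced backwards from $\beta$, and define $Z'$ by tracing forwards from $\gamma$. The exits of $\Delta$ lie over $Z$. Each vertex of $\Delta'$ with an exit is joined to $e_{h(\gamma)}$ by a path of free edges lying over $Z'$.

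Zigzag paths of $Q$ are periodic. So $Z$ lies within bounded distance of a set $L$ which is a point or a union of at most two geodesic rays from a point, with one ray for each strand that is not null-homotopic. Define $L'$ from $Z'$ likewise.

Both graphs have the following property, by the definition of a matched edge.
\begin{itemize}
\item[(F)] A matched edge extends to a closed lift of each face containing its arrow. A lift of a return path extends to a closed lift of its face. Each closed lift of a face has exactly one matched edge.
\end{itemize}
We fill in these lifted faces. Then $\Delta$ is a covering space, possibly with empty fibers, over the complement of a bounded neighborhood of $Z$. The same holds for $\Delta'$ and $Z'$. We say that $\Delta$ \emph{covers} the points in its image.

Trace either zigzag path backwards from $\beta$ through one period. Proposition~\ref{prop:wedge} gives a cycle $q$ of $Q$ such that $(\beta,q^n)$ is an outgoing exit for all $n$. In particular $\beta q\in A\beta$, so right multiplication by $q$ is an endomorphism $x$ of $W$, and $q^n\neq0$ in $W$ for all $n$.

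\begin{lemma}\label{lem:large}
The module $W$ has infinite rank over $\CC[x]$, and $\Delta$ covers points arbitrarily far from $L$. The same holds for $W'$, $\Delta'$ and $L'$.
\end{lemma}
\begin{proof}
The map $1-x$ is injective by the grading, and is bijective on the $x$-torsion of $W$. The quotient by this torsion is graded and bounded below, hence free over $\CC[x]$. So the dimension of $N=W/(1-x)W$ is the rank of $W$, which is positive. As $W$ has projective dimension at most $1$, we have $\Ext^3(N,N)=0$. But $A$ is bimodule 3-Calabi-Yau by admissibility, so (CY2) shows that $N$ is infinite dimensional.

It follows that the number of vertices of $\Delta$ of degree at most $n$ grows faster than linearly. Only $O(n)$ of them have exits, and the degree changes by at most $d$ along an edge. So $\Delta$ has vertices arbitrarily far from all exits. Its image then contains arbitrarily large balls, and these do not fit in a bounded neighborhood of $L$.
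\end{proof}

The next lemma says that the two wedges cannot face each other. In it, \emph{far} means farther than a fixed large multiple of the diameters of the faces.

\begin{lemma}\label{lem:facing}
There is no half-plane $H$ with the following properties: $Z'$ lies in $H$ and $Z$ lies outside $H$, both far from $\partial H$, while $\Delta$ covers $H$ and $\Delta'$ covers its complement.
\end{lemma}
\begin{proof}
Suppose that $H$ exists, and fix a vertex $m_0$ of $\Delta'$ over $t(\beta)$. Call a path $y$ from $t(\beta)$ \emph{good} if it is nonzero in $W$ and lifts to $\Delta'$ starting at $m_0$. Write $m(y)$ for the end of this lift and $\mu(y)$ for its number of matched edges. Initial subpaths of good paths are good. Let $j$ be the least value of $\mu(y)$ for which $m(y)$ has an exit, with $j=\infty$ if there is no such $y$.

We claim that if $y$ is good and $\mu(y)\leq j$, then every path equivalent to $y$ is good, with the same $m$ and $\mu$. Consider a morph from $y=y_2Ry_1$ to $y_2R'y_1$, where $R,R'$ are the return paths of an arrow $c$. By (F), there is a $c$-edge from $m(Ry_1)$ to $m(y_1)$. If it is matched, then both return paths lift to free edges and we are done. If it is free, then the lift of $R$ has one matched edge, so $\mu(y_1)<j$. Start lifting $R'$ from $m(y_1)$. By the definition of $j$, we cannot reach an exit along free edges. If we meet a matched edge, then the whole face lifts by (F). So $R'$ lifts. The same $c$-edge closes this lift, which therefore ends at $m(Ry_1)$ and has one matched edge. This proves the claim.

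Suppose that $j$ is finite, and choose $y$ attaining it. There is a path of free edges from $m(y)$ to $e_{h(\gamma)}$ over $Z'$, where $\Delta$ has no exits. We move $m(y)$ along this path, keeping $y$ good with $\mu(y)\leq j$. Let $a$ be the next arrow. If $ay\neq0$ in $W$, replace $y$ by $ay$. Otherwise $y$ is equivalent to $R_ay_1$ for some $y_1$. By the claim and (F), $m(y_1)$ is the next vertex, and we replace $y$ by $y_1$.

Eventually $m(y)=e_{h(\gamma)}$. In $\Delta$, some $\gamma$-edge ends at the class of $y$. It is not matched, for otherwise $R_\gamma y$ would be a nonzero element of $W_u$ killed by $\gamma$, the only arrow starting at $u$. That would contradict $H_3K_u(W)=0$. So $y$ is equivalent to a path ending in $\gamma$. By the claim, a $\gamma$-edge of $\Delta'$ ends at $e_{h(\gamma)}$. But $(\gamma,e_{h(\gamma)})$ is an exit, a contradiction.

So $j=\infty$. Then every path which is nonzero in $W$ is good, and by the claim and (F), $m$ defines a map $\Delta\to\Delta'$ over $\widetilde Q$. As $\Delta$ is a nonempty covering of a neighborhood of $H$, we get a section of $\Delta'$ there. It extends over the complementary half-plane, where $\Delta'$ is a covering. The image of this global section is a component of $\Delta'$ without exits. This is impossible, since $\Delta'$ is connected and has exits.
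\end{proof}

\begin{prop}\label{prop:nobivalent}
An admissible model without digons has no vertex of valence two.
\end{prop}
\begin{proof}
Suppose otherwise, and keep the notation above. First let the surface be hyperbolic. By Lemma~\ref{lem:large}, $\Delta$ covers a point very far from $L$. Along the ray from this point directed away from the vertex of $L$, the distance to $L$ increases to infinity. By the covering property, $\Delta$ covers a half-plane $H$ around the endpoint of this ray, far from $Z$. Likewise $\Delta'$ covers a half-plane $H'$ far from $Z'$.

The pairs of fixed points of deck transformations are dense among pairs of ideal points. So we may choose $g$ with attracting fixed point inside the ideal boundary of $H$ and repelling fixed point inside that of $H'$. For large $n$, the complement of $g^nH'$ lies deep inside $H$. Replacing the lift of $\gamma$ by its image under $g^n$ contradicts Lemma~\ref{lem:facing}.

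Now let the surface be a torus. The zigzag paths of $Q$ through $\beta$ are those through $\gamma$, so the rays of $L'$ are opposite to those of $L$. After translating the lift of $\gamma$, we can separate $Z$ from $Z'$ by a line far from both. By Lemma~\ref{lem:facing}, either $\Delta$ fails to cover points arbitrarily far from $L$, or $\Delta'$ fails to cover points arbitrarily far from $L'$. By symmetry, assume the former.

By Lemma~\ref{lem:large}, $L$ must then consist of two distinct rays, and $\Delta$ has empty fibers deep inside one of the two sectors. Each arrow of $\widetilde Q$ carries a bounded number of exits, so the size of the fiber changes by a bounded amount along an arrow. Hence the fibers of $\Delta$ are finite and uniformly bounded.

We next find a cycle $c$ homotopic to $q^2$ and of smaller degree. The exit $(\beta,q)$ is followed by an exit $(\gamma,w')$, so $\gamma\beta q=fw'$. Also $\beta q=p\beta$ for a nonconstant cycle $p$ at $u$, which must have the form $\beta p_0\gamma$. Therefore
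\[\beta q^2=\beta p_0\gamma\beta q=\beta p_0w'f,\]
and $c=p_0w'$ is homotopic to $q^2$ with $\deg c=2\deg q-d$.

Let $g$ be the translation given by $q$. It points along one ray of $L$; let $\ell$ be the line containing that ray. If a basis vector $w$ lies over $v$, then $wq^n$ is zero or lies over $g^nv$. Since the fibers are bounded, the basis vectors within any fixed distance of $\ell$ span a $\CC[x]$-module of finite rank. By Lemma~\ref{lem:large}, we can thus choose $w$ with all $wq^n\neq0$, lying over a vertex $v$ as far from $\ell$ as we like.

Fix a large $n_0$. For $n\geq n_0$ there is a path from $g^{2n_0}v$ to $g^{2n}v$ which avoids $Z$, consisting of a lift of $c^{n-n_0}$ and two connecting paths of bounded length. Lift it to $\Delta$ so that it ends at $wq^{2n}$. The lift starts in the finite fiber over $g^{2n_0}v$, and the degree rises by at most $\deg a$ along an $a$-edge. So $2n\deg q\leq n\deg c+O(1)$, contradicting $\deg c<2\deg q$.
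\end{proof}

\subsection{The Converse Theorem}

\begin{thm}\label{thm:converse}
For a nondegenerate dimer model $Q$ on a closed surface of positive genus, the following are equivalent:
\begin{enumerate}
\item $Q$ is weakly consistent.
\item $A$ is bimodule 3-Calabi-Yau.
\item $\widehat A$ is bimodule 3-Calabi-Yau.
\item $\Hom(S_v,A)=\Ext^1(S_v,A)=0$ for all $v$, for both left and right modules.
\end{enumerate}
\end{thm}
\begin{proof}
By~\cite[Theorem 7.7]{BS}, (1) implies (2) and (3). Each of these implies (4) by (CY2) and~\eqref{eq:ext}; for (3) we use that $K_v(\widehat A)$ is the product of the homogeneous parts of $K_v(A)$. If (4) holds, then $Q$ is admissible, and Propositions~\ref{prop:reduce} and~\ref{prop:nobivalent} give (1).
\end{proof}

\begin{example}\label{ex:disk}
Theorem~\ref{thm:converse} does not extend to surfaces with boundary. Glue triangles $x\gamma\beta$ and $y\gamma\beta$ along $\beta$ and $\gamma$ to get a nondegenerate model on a disk. It is not weakly consistent, since $\beta x=\beta y$. With $r=x-y$, the algebra is generated by $\beta,\gamma,x,r$, with the monomial relations $\beta r=r\gamma=0$. Left multiplication by $\gamma$ is injective, and its image is the kernel of left multiplication by $r$. Together with the dual statement for $\beta$, this says that the model is locally exact. So $A$ is bimodule internally 3-Calabi-Yau.
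\end{example}

\end{document}
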